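\documentclass[12pt]{article}

\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ddbar}{{\partial\overline\partial}}
\newcommand{\Hc}{\mathscr{H}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}

\title{Circle averages and the geometric ergodic theorem for
Riemann surface laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Birkhoff type theorem of Dinh, Nguy{\^e}n and
Sibony for positive harmonic currents on Riemann surface laminations with
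singularities, including the almost everywhere convergence for all integrable
functions. By Jensen's formula, the Nevanlinna averages are bounded above and
below by Birkhoff sums of a single operator, the mean over circles of a fixed
radius. The theorem then follows from Hopf's ergodic theorem. The heat
equation is not used.
\end{abstract}

\noindent
{\bf Classification AMS 2020:} 37F75, 37A30.

\bigskip
\noindent
{\bf Notation.} The unit disc $\D$ and the hyperbolic leaves carry the
Poincar{\'e} metric of curvature $-1$, with area form $\omega_P$. On $\D$, we
have $\omega_P=2(1-|\zeta|^2)^{-2}\,id\zeta\wedge d\overline\zeta$. The
letters $r$ and $R$ are always related by $r=\tanh(R/2)$, so that
$\D_R:=\{|\zeta|<r\}$ has hyperbolic radius $R$. The leaf through $a$ is
$L_a$. If it is hyperbolic, $\phi_a:\D\to L_a$ is a universal covering with
$\phi_a(0)=a$. All other leaves are called parabolic.

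\section{Introduction} \label{intro}

The ergodic theory of foliations without invariant transverse measure goes
back to L.~Garnett \cite{Garnett}, who averaged functions by means of the heat
diffusion on the leaves. When the leaves are hyperbolic Riemann surfaces,
Nevanlinna theory suggests another way to average, see Forn\ae ss-Sibony
\cite{FS}. It leads to the probability measures
$$m_{a,R}:=\frac1{M_R}(\phi_a)_*\Big(\log^+\frac r{|\zeta|}\,\omega_P\Big),
\qquad M_R:=\int_\D\log^+\frac r{|\zeta|}\,\omega_P,$$
and to the operators $B_Ru(a):=\langle m_{a,R},u\rangle$.

Consider a compact lamination with isolated singularities in a complex
manifold. Let $T$ be an extremal positive harmonic current, carried by the
hyperbolic leaves, for which $m_P:=T\wedge\omega_P$ has mass 1. Dinh,
Nguy{\^e}n and Sibony proved in \cite[Th.~7.1]{DNS} that $m_{a,R}\to m_P$ for
$m_P$-almost every $a$. They also formulate their result as the almost
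everywhere convergence $B_Ru\to\langle m_P,u\rangle$ for every
$u\in L^1(m_P)$. The theorem is discussed in Dinh-Sibony \cite{DS} and
Nguy{\^e}n \cite{Nguyen}. Recently, Chen \cite{Chen} applied it to holomorphic
foliations with arbitrary isolated singularities on compact K{\"a}hler
manifolds, by showing that the Poincar{\'e} mass is finite in that setting.

The only earlier proof that we know is the original one. It has three parts.
The invariance of $m_P$ under $B_R$ is obtained from continuous families of
covering maps and a counting argument in the fundamental groups of the leaves.
Next, the Laplacians of test functions are shown to be dense among the
functions of mean zero. This relies on a heat semi-group in $L^2(m_P)$, built
with the Lax-Milgram and Hille-Yosida theorems, and on the uniqueness of the
Choquet decomposition. Finally, $B_R$ is compared with time averages of the
leafwise diffusion through estimates on the heat kernel of $\D$.

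In this paper, we work with one Markov operator, the mean $A_s$ over the circle
of radius $s$ in the universal cover of the leaf. Put
$K_R:=(2\pi)^{-1}M_RB_R$. A telescoping sum in Jensen's formula gives, for
$0<\epsilon<1$, $s:=2\epsilon^{-2}$ and every Borel function $u\geq0$,
$$(1-\epsilon)K_{(1-\epsilon)ns}u\ \leq\ \sum_{j=0}^{n-1}A_s^j(K_su)
\ \leq\ K_{ns}u.$$
The middle term is a Birkhoff sum, so the theorem follows once we know that
$m_P$ is invariant and ergodic for $A_s$. The invariance comes from a change of
variables along the geodesic flow, and the ergodicity from strict convexity.
We need no semi-group, no heat kernel, no Choquet theory and no dense class of
functions. The comparison in \cite[Lemma~7.5]{DNS} is an estimate for bounded
functions, and integrable functions require a further step. Here they are
treated directly. The compactness, the ambient manifold and the nature of the
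singularities play no role. The results of \cite{DNS} on the heat equation
itself are neither used nor reproved.

Several of the ideas have precedents. Nevo-Stein \cite{NevoStein} obtain a
maximal inequality on free groups by dominating Ces{\`a}ro means of spherical
averages with those of the powers of one Markov operator. Our inequality is a
two-sided analogue, with constants close to 1, and the identity behind it is a
form of Dynkin's formula. For radial averages in measure preserving actions of
${\rm PSL}_2(\R)$, which correspond to closed currents, see Bowen-Nevo
\cite{BowenNevo}. The link between harmonic measures and the leafwise geodesic
flow is studied by Bakhtin-Mart{\'\i}nez \cite{BM} and Alvarez \cite{Alvarez}.
None of these results is used below.

Section \ref{section_prelim} contains two lemmas on measurability and null
sets. The operator $A_s$ is studied in Section \ref{section_circle}. The main
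theorem is stated and proved in Section \ref{section_main}.

\section{Covering maps and harmonic currents} \label{section_prelim}

In this section, we fix the setting for the rest of the paper. Let $(X,\Lc,E)$
be a Riemann surface lamination with singular set $E$. We only assume that
$X\setminus E$ is Hausdorff, locally compact and second countable. Cover it by
countably many flow boxes $\U_i\simeq\B\times\T_i$, each relatively compact in
a larger one, where $\B$ is a disc in $\C$. Fix a continuous Hermitian metric
$\omega$ on the tangent bundle of the leaves and denote its norm by
$\|\cdot\|$.

Let $Y$ be the union of the hyperbolic leaves. Let $\pi:Z\to Y$ be the bundle
of vectors tangent to these leaves and of Poincar{\'e} length 1. For
$\xi\in Z$, there is a unique universal covering $\phi_\xi:\D\to L_{\pi(\xi)}$
with $\phi_\xi(0)=\pi(\xi)$ and $\phi_\xi'(0)=2\xi$. The {\it geodesic flow} on
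$Z$ is given by
$$g_s\xi:=\frac d{ds}\,\phi_\xi\big(\tanh(s/2)\big),\qquad s\in\R.$$
The following lemma, together with Fubini's theorem, ensures that the sets and
functions defined later are Borel. The first half of its proof follows
\cite[Prop.~3.1]{DNS}.

\begin{lemma} \label{lemma_borel}
The set $Y$ and the form $\omega_P$ are Borel. The map $\xi\mapsto\phi_\xi$ is
Borel for the topology of locally uniform convergence, and
$(s,\xi)\mapsto g_s\xi$ is Borel.
\end{lemma}

\begin{proof}
Let $\Hc$ be the set of holomorphic maps from $\D$ to leaves. Working in flow
boxes, we see that $\Hc$ is closed in the Polish space of continuous maps
$\D\to X\setminus E$, and that $(\tau,\zeta)\mapsto\tau'(\zeta)$ is continuous
on $\Hc\times\D$. By Ascoli's theorem, the maps with relatively compact image
and bounded derivative form a $\sigma$-compact subset $\Hc_0$. Put
$$\rho(a):=\sup\big\{\|\tau'(0)\|:\ \tau\in\Hc_0,\ \tau(0)=a\big\}.$$
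Each set $\{\rho>c\}$ is a continuous image of a $\sigma$-compact set, so
$\rho$ is Borel. On a parabolic leaf, dilating an immersion of $\C$ gives
$\rho=\infty$. On a hyperbolic leaf, Schwarz's lemma and the maps
$\phi_a(r\zeta)$ give $\rho(a)=\|\phi_a'(0)\|$. Thus $Y=\{\rho<\infty\}$ and
the Poincar{\'e} norm is $2\|\cdot\|/\rho$. This proves the first assertion.

By the equality case of Schwarz's lemma, the universal coverings form the Borel
set $\{\tau\in\Hc:\ \|\tau'(0)\|=\rho(\tau(0))\}$. The continuous map
$\tau\mapsto\tau'(0)/2$ sends this set bijectively onto $Z$. The Lusin-Souslin
theorem \cite[15.1, 15.2]{Kechris} says that a continuous injection from a
Borel subset of a Polish space to a Polish space has a Borel image and a Borel
inverse. The other assertions follow.
\end{proof}

A {\it test form} is a form along the leaves, with compact support in
$X\setminus E$, whose leafwise derivatives of all orders are continuous. As in
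\cite{DNS}, a {\it positive harmonic current} is a positive linear functional
$T$ on test $(1,1)$-forms which vanishes on $i\ddbar f$ for every test function
$f$. It is {\it extremal} if, whenever it is the sum of two such currents, both
are multiples of $T$.

We recall the classical local form of $T$, see Garnett \cite{Garnett}. In
$\U_i$, we have
\begin{equation} \label{eq_local}
T=\int_{\T_i}h_i(\cdot,b)\,[\B\times\{b\}]\,d\mu_i(b),
\end{equation}
where $\mu_i$ is a finite positive measure and $h_i>0$ is a Borel function,
harmonic on each plaque. Indeed, disintegrate the measure
$T\wedge idz\wedge d\overline z$ over its projection $\mu_i$ to $\T_i$. Test
the equation $\ddbar T=0$ on products $f(z)\chi(b)$, with $f$ in a countable
dense family. By Weyl's lemma, almost every conditional measure has a harmonic
density $h_i(\cdot,b)$. This density is strictly positive by the minimum
principle and jointly Borel by the mean value formula. On the remaining
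plaques, put $h_i:=1$.

From now on, we assume that $T$ has no mass outside $Y$ and that
$m_P:=T\wedge\omega_P$ is a probability measure. So $m_P$ and $T\wedge\omega$
have the same null sets. The form $\eta$ below is the modular form of the
theory of harmonic measures, see Candel \cite{Candel}. The differential $d$ is
taken along the leaves.

\begin{lemma} \label{lemma_eta}
After removing from $Y$ a Borel union of leaves of measure zero, there is a
Borel $1$-form $\eta$ along the leaves of $Y$ such that $\eta=d\log h_i$ at
every point of $Y\cap\U_i$, for every $i$.
\end{lemma}

\begin{proof}
The form $\eta_i:=d\log h_i$ is Borel, and it is locally bounded in $\U_i$ by
Harnack's inequality. Stokes' formula on the plaques gives
$\langle T,d\alpha\rangle=-\langle T,\eta_i\wedge\alpha\rangle$ for every test
1-form $\alpha$ supported in $\U_i$. The left hand side does not depend on $i$,
so $\eta_i=\eta_j$ almost everywhere on $\U_i\cap\U_j$. Hence the set
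$N\subset Y$ of points where two of these forms differ is Borel, null, and open
in each leaf.

A plaque which meets $N$ meets it in a set of positive area. By Fubini's
theorem and since $h_i>0$, the plaques of $\U_i$ which meet $N$ correspond to a
Borel $\mu_i$-null subset of $\T_i$. Therefore, the union of all plaques
meeting $N$ is again Borel, null, and open in each leaf. Repeating this step
countably many times, we obtain the union of the leaves which meet $N$. This is
the set to be removed.
\end{proof}

We keep the notation $Y$ and $Z$ for what remains after this removal.

\section{Circle averages on a lamination} \label{section_circle}

In this section, we prove an ergodic theorem for the operator
$$A_su(a):=\frac1{2\pi}\int_0^{2\pi}
u\big(\phi_a(e^{i\theta}\tanh(s/2))\big)\,d\theta,\qquad a\in Y,\ s\geq0.$$
It does not depend on the choice of $\phi_a$, it is positive, and $A_s1=1$.

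\begin{proposition} \label{prop_inv}
For every Borel function $u\geq0$ on $Y$ and all $s,R>0$,
$$\int A_su\,dm_P=\int B_Ru\,dm_P=\int u\,dm_P.$$
In particular, $A_s$ and $B_R$ define contractions of $L^p(m_P)$ for
$1\leq p\leq\infty$.
\end{proposition}

\begin{proof}
Let $\widehat m$ be the measure on $Z$ which projects to $m_P$ and is uniform
on the fibers of $\pi$. Define
$$J_s(\xi):=\exp\int_0^s\eta(g_t\xi)\,dt,\quad\mbox{so that}\quad
J_{s+s'}=J_s\cdot(J_{s'}\circ g_s).$$
We claim that $J_s$ is the Jacobian of $g_s$, that is, for every Borel function
$F\geq0$ on $Z$,
\begin{equation} \label{eq_jacobian}
\int F\circ g_{-s}\,d\widehat m=\int FJ_s\,d\widehat m.
\end{equation}

Let $Z(i,s)$ be the set of $\xi$ such that $\pi(g_t\xi)\in\U_i$ for
$0\leq t\leq s$. Such a geodesic segment stays in one plaque, and Lemma
\ref{lemma_eta} gives $h_i(\pi g_s\xi)=J_s(\xi)h_i(\pi\xi)$. By
\eqref{eq_local}, over $\U_i$ the measure $\widehat m$ is the $\mu_i$-integral
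of the Liouville measures of the plaques, multiplied by $h_i\circ\pi$. The
geodesic flow of a surface preserves its Liouville measure. Applying this on
each plaque, we get \eqref{eq_jacobian} when $F$ vanishes outside $Z(i,s)$.

In general, the segment from $\pi(\xi)$ to $\pi(g_s\xi)$ can be cut into pieces
of equal length, each contained in a flow box. So $Z$ is covered by the
countably many Borel sets
$$\big\{\xi:\ g_{k\delta}\xi\in Z(i_k,\delta)\mbox{ for }0\leq k<n\big\},
\qquad\delta:=s/n,$$
indexed by $n\geq1$ and $i_0,\ldots,i_{n-1}$. By countable additivity, we may
assume that $F$ vanishes outside one of them. Put
$F_k:=(FJ_s/J_{k\delta})\circ g_{-k\delta}$. The function
$F_{k+1}\circ g_\delta$ vanishes outside $Z(i_k,\delta)$, and its product with
$J_\delta$ is $F_k$. By the first case, $F_{k+1}$ and $F_k$ have the same
integral. Since $F_0=FJ_s$ and $F_n=F\circ g_{-s}$, the claim follows.

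Now take $F:=u\circ\pi$. The left hand side of \eqref{eq_jacobian} is
$\int A_su\,dm_P$. For $a\in Y$, the form $\phi_a^*\eta$ is closed on $\D$, so
we can define
$$H_a(\zeta):=\exp\int_0^\zeta\phi_a^*\eta.$$
Locally, $H_a$ is a constant multiple of some $h_i\circ\phi_a$. Hence it is
harmonic. The mean of $J_s$ over $\pi^{-1}(a)$ is the mean of $H_a$ over
$\partial\D_s$, which is $H_a(0)=1$. So the right hand side of
\eqref{eq_jacobian} is $\int u\,dm_P$.

In polar coordinates, $B_R$ is an average of the $A_t$ with $0<t<R$. So it also
preserves $m_P$. The last assertion follows from $|A_su|^p\leq A_s|u|^p$ and
$|B_Ru|^p\leq B_R|u|^p$.
\end{proof}

The next result is a variant of Garnett's Liouville theorem \cite{Garnett}. It
is the only place where extremality is needed.

\begin{proposition} \label{prop_erg}
Let $s>0$ and let $f\in L^1(m_P)$ be a real function such that $A_sf=f$. Then,
on almost every plaque, $f$ is almost everywhere constant. If $T$ is extremal,
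$f$ is constant $m_P$-almost everywhere.
\end{proposition}

\begin{proof}
We have $A_s^2u(a)=\int u\circ\phi_a\,d\nu$, where $\nu$ is the law of the
point of $\D$ reached from 0 by two steps of length $s$ in independent uniform
directions. If the two segments form an angle $\theta$, the distance $t$ from
this point to 0 satisfies $\cosh t=\cosh^2s-\sinh^2s\cos\theta$. So
$\theta\mapsto t$ is a diffeomorphism from $(0,\pi)$ onto $(0,2s)$. As $\nu$ is
rotation invariant, it is equivalent to the area measure on $\D_{2s}$.

Let $\chi(x):=\sqrt{1+x^2}$. By convexity,
$\chi(f)=\chi(A_s^2f)\leq A_s^2\chi(f)$ almost everywhere. By Proposition
\ref{prop_inv}, both sides have the same finite integral, so they are equal
almost everywhere. Since $\chi$ is strictly convex, for $m_P$-almost every $a$
we have $f\circ\phi_a=f(a)$ $\nu$-almost everywhere. In other words, $f=f(a)$
almost everywhere on the ball of center $a$ and radius $2s$ in $L_a$. By
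Fubini's theorem, on almost every plaque these points $a$ are dense, and the
corresponding balls cover the plaque. Plaques are connected, so the first
assertion follows.

Therefore, for $c\in\R$, the currents ${\bf 1}_{\{f>c\}}T$ and
${\bf 1}_{\{f\leq c\}}T$ are obtained in each flow box by restricting $\mu_i$
in \eqref{eq_local}. They are positive harmonic and their sum is $T$. If $T$ is
extremal, they are multiples of $T$, and $m_P\{f>c\}$ is 0 or 1. This holds for
every $c$, so $f$ is constant.
\end{proof}

We recall the classical ergodic theorem for Markov operators, see Hopf
\cite{Hopf} or Dunford-Schwartz \cite[VIII.5 and VIII.6]{DunfordSchwartz}.

\begin{theorem}[Hopf] \label{th_hopf}
Let $m$ be a probability measure and let $A$ be a positive linear operator on
$L^1(m)$ such that $A1=1$ and $\int Af\,dm=\int f\,dm$ for all $f$. Then, for
$f\in L^1(m)$, the averages $n^{-1}\sum_{j=0}^{n-1}A^jf$ converge almost
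everywhere and in $L^1(m)$ to an $A$-invariant function with the same integral
as $f$.
\end{theorem}

Together with Propositions \ref{prop_inv} and \ref{prop_erg}, it gives the
following.

\begin{corollary} \label{cor_hopf}
If $T$ is extremal, then for $s>0$ and $f\in L^1(m_P)$,
$$\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}A_s^jf=\langle m_P,f\rangle
\qquad m_P\mbox{-almost everywhere.}$$
\end{corollary}

\section{Geometric ergodic theorem} \label{section_main}

In this section, we prove the main result. It contains Theorems 7.1 and 7.3 of
\cite{DNS}, where $X$ is a compact subset of a complex manifold and $E$ is
finite.

\begin{theorem} \label{th_main}
Let $(X,\Lc,E)$ be a Riemann surface lamination with singularities as in
Section \ref{section_prelim}. Let $T$ be an extremal positive harmonic current
with no mass on the parabolic leaves, such that $m_P:=T\wedge\omega_P$ has mass
$1$. Then the following hold as $R\to\infty$.
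\begin{enumerate}
\item[{\rm(a)}] If $u\in L^p(m_P)$ with $1\leq p<\infty$, then
$B_Ru\to\langle m_P,u\rangle$ both $m_P$-almost everywhere and in $L^p(m_P)$.
\item[{\rm(b)}] For $m_P$-almost every $a$, the measures $m_{a,R}$ converge
weakly to $m_P$.
\end{enumerate}
\end{theorem}

It is convenient to drop the normalization of $B_R$. For $R\geq0$, define
$$K_Ru(a):=\frac1{2\pi}\int_\D\log^+\frac r{|\zeta|}\,(u\circ\phi_a)\,\omega_P
\quad\mbox{and}\quad\ell(R):=K_R1,$$
so that $K_R=\ell(R)B_R$. When $u\geq0$, the function $K_Ru$ is non-decreasing
in $R$.

The operators $A_R$ and $K_R$ make sense on any hyperbolic Riemann surface, in
particular on $\D$. They commute with the pull-back by universal coverings,
including the automorphisms of $\D$, because a universal covering composed with
an automorphism is again one. Let $\Delta$ be the Laplace-Beltrami operator of
$\D$. For a smooth function $w$ on $\D$, we have
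\begin{equation} \label{eq_jensen}
K_R(\Delta w)=A_Rw-w.
\end{equation}
At 0, this is Jensen's formula, and it extends to the other points by
automorphisms. The function $w=-\log(1-|\zeta|^2)$ satisfies $\Delta w=1$.
Hence $\ell(R)=-\log(1-r^2)=2\log\cosh(R/2)$, and
\begin{equation} \label{eq_mass}
R-2\leq\ell(R)\leq R.
\end{equation}

The following lemma is the key point. It does not involve the current $T$.

\begin{lemma} \label{lemma_key}
Let $0<\epsilon<1$ and $s:=2\epsilon^{-2}$. For every Borel function $u\geq0$
and every $n\geq1$, we have at every point of $Y$
$$(1-\epsilon)K_{(1-\epsilon)ns}u\leq\sum_{j=0}^{n-1}A_s^jK_su\leq K_{ns}u.$$
\end{lemma}

\begin{proof}
After pulling back by $\phi_a$, we may work on $\D$ at the point 0. The
functional $w\mapsto A_s^nw(0)$ is a rotation invariant probability measure
supported in $\overline\D_{ns}$. So there is a probability measure $\lambda$ on
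$[0,ns]$ such that $A_s^nw(0)=\int A_tw(0)\,d\lambda(t)$. We show that
\begin{equation} \label{eq_key}
\sum_{j=0}^{n-1}A_s^jK_su(0)=\int K_tu(0)\,d\lambda(t).
\end{equation}
Each side is the integral of $u$ against a finite positive measure on $\D$. So
it suffices to consider $u$ smooth with compact support. Then $u=\Delta w$,
where $w$ is the logarithmic potential of $(2\pi)^{-1}u\,\omega_P$. By
\eqref{eq_jensen}, the left hand side of \eqref{eq_key} is
$$\sum_{j=0}^{n-1}A_s^j(A_sw-w)(0)=A_s^nw(0)-w(0)
=\int(A_tw-w)(0)\,d\lambda(t),$$
and by \eqref{eq_jensen} again, this is the right hand side.

For $u\geq0$, the upper bound in the lemma follows from \eqref{eq_key}, since
$K_tu\leq K_{ns}u$ for $t\leq ns$. Next, \eqref{eq_key} for $u=1$ and
\eqref{eq_mass} give
$$\int t\,d\lambda(t)\geq\int\ell(t)\,d\lambda(t)=n\ell(s)\geq ns-2n.$$
So the non-negative function $ns-t$ has $\lambda$-integral at most
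$2n=\epsilon^2ns$. By Markov's inequality, the set $\{t\geq(1-\epsilon)ns\}$
has $\lambda$-measure at least $1-\epsilon$. Restricting the integral in
\eqref{eq_key} to this set gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Let $u$ be an integrable Borel function. For the almost everywhere convergence,
we may assume by linearity that $u\geq0$. Fix $\epsilon$ and $s$ as in Lemma
\ref{lemma_key}. By Proposition \ref{prop_inv}, the integral of $K_su$ is
$\ell(s)\langle m_P,u\rangle$. So Corollary \ref{cor_hopf} gives, almost
everywhere,
$$\lim_{n\to\infty}\frac1{ns}\sum_{j=0}^{n-1}A_s^jK_su
=c_\epsilon:=\frac{\ell(s)}s\langle m_P,u\rangle.$$
Apply the upper bound in Lemma \ref{lemma_key} with $n=\lfloor R/s\rfloor$ and
the lower bound with $n=\lceil R/((1-\epsilon)s)\rceil$. Since $K_Ru$ is
non-decreasing in $R$, we obtain almost everywhere
\begin{equation} \label{eq_final}
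c_\epsilon\leq\liminf_{R\to\infty}\frac{K_Ru}R
\leq\limsup_{R\to\infty}\frac{K_Ru}R\leq\frac{c_\epsilon}{(1-\epsilon)^2}.
\end{equation}
Let $\epsilon$ tend to 0 along a sequence. By \eqref{eq_mass}, we have
$c_\epsilon\to\langle m_P,u\rangle$ and $\ell(R)/R\to1$. Hence
$B_Ru\to\langle m_P,u\rangle$ almost everywhere.

For bounded $u$, the convergence in $L^p(m_P)$ follows by dominated
convergence. It extends to all of $L^p(m_P)$ because the $B_R$ are
contractions. This proves (a).

Finally, apply (a) to a countable uniformly dense family of continuous
functions with compact support in $X\setminus E$. For almost every $a$, we get
$m_{a,R}\to m_P$ vaguely on $X\setminus E$. All these measures have mass 1, so
the convergence holds against every bounded continuous function. This proves
(b).
\end{proof}

\begin{remark} \rm
The same proof covers non-extremal currents, without decomposing them, compare
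\cite[Rk.~7.6]{DNS}. By Theorem \ref{th_hopf}, the inequalities
\eqref{eq_final} still hold, where $c_\epsilon$ is now an $A_s$-invariant
function of integral $s^{-1}\ell(s)\langle m_P,u\rangle$. So the upper and
lower limits are finite, and the first is at most $(1-\epsilon)^{-2}$ times the
second. It follows that $B_Ru$ converges almost everywhere to
$\lim c_\epsilon$. This function has the same integral as $u$. By Proposition
\ref{prop_erg}, it is almost everywhere constant on almost every plaque.
\end{remark}

We also recover the statement on the Nevanlinna currents
$T'_{a,R}:=(\phi_a)_*\big(\log^+(r/|\zeta|)\big)$, by the same deduction as in
\cite[Th.~7.7]{DNS}. The finiteness assumption below is automatic when $E$ is
finite, see \cite[Prop.~4.1]{DNS}.

\begin{corollary}
In the situation of Theorem \ref{th_main}, suppose that $X$ is a compact
lamination in a Hermitian complex manifold $(M,\omega)$ and that
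$\|T\|:=\int T\wedge\omega$ is finite. Then
$\|T'_{a,R}\|^{-1}T'_{a,R}\to\|T\|^{-1}T$ for $(T\wedge\omega)$-almost every
$a$.
\end{corollary}

\begin{proof}
Along the leaves of $Y$, a continuous $(1,1)$-form $\alpha$ on $M$ is equal to
$u\,\omega_P$ for some $u\in L^1(m_P)$. By Theorem \ref{th_main}(a),
$$M_R^{-1}\langle T'_{a,R},\alpha\rangle=B_Ru(a)\to\langle T,\alpha\rangle$$
for almost every $a$. It remains to apply this to $\omega$ and to a countable
family of forms which is dense for the uniform convergence on $X$.
\end{proof}

\end{document}
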